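\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bW}{\mathbf{W}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\title{On the optimal time regularity of the motion of a rigid body in a two-dimensional ideal flow with bounded vorticity}
\author{Claude}
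\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a rigid body moving in a planar perfect fluid with bounded vorticity. Glass and Sueur showed that if the boundary of the body is Gevrey of order $M$, then the trajectories of the body and of the fluid particles are Gevrey of order $M+2$. We lower this order to $\max(M,2)$ and prove that this is optimal for every body: all the motions are Gevrey of order $s$ if and only if $s\geq 2$ and the boundary is Gevrey of order $s$. For generic continuous vorticity the motion of the body is nowhere analytic. For the fluid alone, the same proofs replace Gamblin's order $3$ by the optimal order $2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the exact Gevrey regularity in time of the motion of a solid in a planar incompressible perfect fluid, when the vorticity is only bounded.

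We begin with the equations. Initially the solid occupies the closure $\cS_0$ of a bounded simply connected domain with $C^\infty$ boundary, and its center of mass is the origin. We identify $\R^2$ with $\C$, so that $x^\perp=ix$. The solid flow is $\Phi^{\cS}(t,x):=h(t)+e^{i\theta(t)}x$, viewed as a curve in the group $SE(2)$ of rigid motions. We set $\cS(t):=\Phi^{\cS}(t,\cS_0)$, $\cF(t):=\R^2\setminus\cS(t)$, $\cF_0:=\cF(0)$, $\ell:=h'$ and $r:=\theta'$. The system is
\begin{gather}
\label{E1}
\partial_t u+(u\cdot\nabla)u+\nabla p=0,\quad \div u=0\quad\text{in }\cF(t),\\
u\cdot n=\big(\ell+r(x-h)^\perp\big)\cdot n\quad\text{on }\partial\cS(t),\\
m h''=\int_{\partial\cS(t)}p\,n\,ds,\qquad
\mathcal J\theta''=\int_{\partial\cS(t)}p\,(x-h)^\perp\cdot n\,ds,\\
\label{E4}
u|_{t=0}=u_0,\qquad (h,\theta,\ell,r)(0)=(0,0,\ell_0,r_0).
\end{gather}
Here $u$ is the fluid velocity, $p$ the pressure, $m>0$ and $\mathcal J>0$ the mass and the moment of inertia, and $n$ the unit normal pointing out of the fluid. The Cauchy problem is solved by the following analogue of Yudovich's theorem, see \cite{GLS} and \cite[Theorem 1]{GS}.

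\begin{Theorem}\label{Cauchy}
Let $\omega_0\in L^\infty(\cF_0)$ have bounded support and let $(\gamma,\ell_0,r_0)\in\R^4$. Let $u_0$ be the divergence-free field vanishing at infinity with vorticity $\omega_0$, circulation $\gamma$ around $\cS_0$ and normal trace $(\ell_0+r_0x^\perp)\cdot n$. Then \eqref{E1}--\eqref{E4} has a unique solution such that $(\ell,r)\in C^1(\R)$, $u$ is log-Lipschitz in $x$ locally uniformly in $t$, and $\partial_tu,\nabla p\in L^\infty_{loc}(\R;L^q(\cF(t)))$ for $1<q<\infty$. The circulation and the integral of the vorticity are conserved.
\end{Theorem}

Below, a \emph{solution} is always one given by this theorem. The flow $\Phi^{\cF}(t,\cdot)$ of $u$ is an area-preserving homeomorphism from $\overline{\cF_0}$ onto $\overline{\cF(t)}$ which transports the vorticity. As recalled in \cite{GS}, there is $c>0$ such that, for each $T>0$, the map $\Phi^{\cF}(t,\cdot)-\Id$ is bounded for $|t|\leq T$ in the H\"older space $C^{0,\exp(-cT\|\omega_0\|_\infty)}(\cF_0)$.

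A smooth function $g$ from an interval to a Banach space is Gevrey of order $s\geq1$, or of class $\cG^s$, if on each compact subinterval $\|g^{(k)}\|\leq L^{k+1}(k!)^s$ for some $L$ and all $k$. A curve is Gevrey of order $s$ if it has a regular parametrization of class $\cG^s$. Glass and Sueur \cite[Theorem 2]{GS} proved that if $\partial\cS_0$ is Gevrey of order $M$, then both flows are Gevrey of order $M+2$.

Our main result is a complete characterization.

\begin{Theorem}\label{main}
Let $s\geq1$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item One has $s\geq2$, and $\partial\cS_0$ is Gevrey of order $s$.
\item For every solution and every $T>0$,
\[
(\Phi^{\cS},\Phi^{\cF}-\Id)\in\cG^s\big((-T,T);SE(2)\times C^{0,\exp(-cT\|\omega_0\|_\infty)}(\cF_0)\big).
\]
\item For every solution, $\Phi^{\cS}$ is Gevrey of order $s$ in some neighborhood of $t=0$.
\end{enumerate}
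In particular the order $M+2$ of \cite{GS} can be replaced by $\max(M,2)$, and in general by nothing smaller.
\end{Theorem}

The obstruction to $s<2$ is generic, even among continuous vorticities supported in an arbitrarily small disk. For a nonempty bounded open set $U\subset\cF_0$, let $C_0(U)$ be the uniform closure of $C_c(U)$. Let $\cE_U:=C_0(U)\times\R^4$ be the corresponding Banach space of data $(\omega_0,\gamma,\ell_0,r_0)$.

\begin{Theorem}\label{generic}
For any $\cS_0$ and $U$, the following holds for all data in a residual subset of $\cE_U$. There is no $s<2$ and no nonempty open interval on which $\Phi^{\cS}$ is Gevrey of order $s$. The same is true of the trajectory $\Phi^{\cF}(\cdot,x)$, for all $x$ in a residual subset of $\cF_0$.
\end{Theorem}

The proofs also apply when there is no solid.

\begin{Theorem}\label{alone}
Let $\Omega$ be a bounded simply connected domain whose boundary is Gevrey of order $M$, or let $\Omega=\R^2$ and $M=1$. The flow of any Yudovich solution of the Euler equations in $\Omega$, with vorticity of bounded support, is Gevrey of order $\max(M,2)$ in the sense of Theorem \ref{main}(ii). For any nonempty bounded open $U\subset\Omega$, the conclusion of Theorem \ref{generic} on $\Phi^{\cF}$ holds for all $\omega_0$ in a residual subset of $C_0(U)$.
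\end{Theorem}

\begin{Remark}
For the fluid alone, the best earlier orders known to us are $3$ in the plane, due to Gamblin \cite{Gamblin}, and $M+2$ in a bounded domain, due to Sueur \cite{Sueur}. Khesin, Misio\l ek and Shnirelman \cite[Section 6.1]{KMS} ask whether the trajectories of Yudovich solutions are analytic, and raise the question of the sharpness of the known Gevrey regularity. By Theorem \ref{alone} both answers are negative. Analyticity does hold for classical solutions, see \cite{Serfati,Gamblin,ZF,CVW} and, with a solid, \cite{GST}. It also holds for regular vortex patches, see \cite{Hernandez} and the works of Serfati quoted there.
\end{Remark}

\begin{Remark}
The proof in \cite{GS} rests on $L^p$ elliptic estimates for iterated material derivatives. We work instead with the Lagrangian form of the Biot--Savart law, as in \cite{Serfati,CVW}, and with generating series of Taylor coefficients, as in \cite{ZF}. From \cite{GS} we keep the idea of adapting the norms to the highest derivative under study. For the lower bound, $k$ vortices at geometrically decreasing scales create a strain of size $k$ at a scale $e^{-Ck}$. This is the logarithmic strain familiar from \cite{BC,BL}. Acting on a pair of vortices at that scale, it produces a $k$-th derivative of size $e^{-Ck}k^kk!$. The use of polynomial dependence on the data and of potential theory to obtain generic divergence is in the spirit of \cite{PM}.
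\end{Remark}

Section \ref{SecP} contains the tools. The implication (i)$\Rightarrow$(ii) is proved in Section \ref{SecU}, Theorem \ref{generic} in Section \ref{SecL}, the implication (iii)$\Rightarrow$(i) in Section \ref{SecN}, and Theorem \ref{alone} in Section \ref{SecA}. The implication (ii)$\Rightarrow$(iii) is trivial.

\section{Preliminaries}\label{SecP}

\subsection{Basic material}

Let $D:=\{|z|\geq1\}$ and $z^*:=1/\bar z$. Let $f:D\to\overline{\cF_0}$ be the conformal map with $f(z)=c_0z+O(1)$ at infinity and $c_0>0$. It is smooth up to the boundary and bi-Lipschitz. We set
\[
\rho:=\frac1{2\pi|f'|^2}.
\]
We use three classical facts on Gevrey classes.
\begin{itemize}
\item They are stable under products, composition and inversion of diffeomorphisms \cite{Komatsu}.
\item A periodic function is of class $\cG^s$ if and only if its Fourier coefficients are $O(e^{-\epsilon|j|^{1/s}})$ for some $\epsilon>0$.
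\item In a bounded domain with $\cG^s$ boundary, a harmonic function with $\cG^s$ boundary values is $\cG^s$ up to the boundary \cite[Chapter 8]{LM}.
\end{itemize}
Applying the last fact to $\log|f^{-1}|$, we see that $f$ is $\cG^s$ up to the unit circle when $\partial\cS_0$ is Gevrey of order $s$.

A map $Q$ from a real Banach space to a Euclidean space is called a \emph{homogeneous polynomial of degree $k$} if it is bounded on bounded sets and is such a polynomial on each finite-dimensional subspace. The inequalities of Chebyshev and Markov in one variable give
\begin{equation}\label{cheb}
|Q(d')|\leq 2^k\max_{|\epsilon|\leq1}|Q(d+\epsilon d')|,\qquad
\max_{|\epsilon|\leq1}|\partial_\epsilon Q(d+\epsilon d')|\leq k^2\max_{|\epsilon|\leq1}|Q(d+\epsilon d')|.
\end{equation}
In particular $Q$ is continuous.

\subsection{Added mass and impulse}

We pass to the frame of the body. Let $v(t,x):=e^{-i\theta}u(t,h+e^{i\theta}x)$, $\tilde p(t,x):=p(t,h+e^{i\theta}x)$, $\omega:=\curl v$, $\tilde\ell:=e^{-i\theta}\ell$ and $q:=(\tilde\ell,r)\in\R^3$. With $(\xi_1,\xi_2,\xi_3):=(e_1,e_2,x^\perp)$, set $v_{\cS}:=\sum q_a\xi_a$ and $\hat v:=v-v_{\cS}$. The flow $Y:=e^{-i\theta}(\Phi^{\cF}-h)$ of $\hat v$ transports $\omega$.

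The Kirchhoff potential $\varphi_a$ is the harmonic function in $\cF_0$ vanishing at infinity with $\partial_n\varphi_a=\xi_a\cdot n$. Define $\psi_a$ and $\chi_a$ by
\[
\nabla^\perp\psi_a=\nabla\varphi_a,\quad \psi_a(\infty)=0,\qquad
\nabla^\perp\chi_a=\xi_a-\nabla\varphi_a,\quad\chi_a|_{\partial\cS_0}=0 .
\]
At infinity $v$, $\varphi_a$, $\psi_a$ are $O(|x|^{-1})$ and $\nabla\varphi_a=O(|x|^{-2})$. The added mass matrix is $\cM_2:=(\int\nabla\varphi_a\cdot\nabla\varphi_b)_{a,b}$, and $\cM:=\operatorname{diag}(m,m,\mathcal J)+\cM_2$ is positive definite. We introduce the impulse and the total circulation:
\begin{equation}\label{defP}
P:=\cM q-\int_{\cF_0}\omega\chi\,dx\in\R^3,\qquad \Gamma:=\gamma+\int_{\cF_0}\omega\,dx,\qquad \Pi:=(P,\Gamma).
\end{equation}
The next lemma is a form of Kirchhoff's equations. See \cite{Sh} for its counterpart with point vortices.

\begin{Lemma}\label{impulse}
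There is a bilinear map $\mathcal B:\R^3\times\R^4\to\R^4$, depending only on $\cS_0$, such that $\Pi'=\mathcal B(q,\Pi)$ for every solution.
\end{Lemma}

\begin{proof}
In the new frame the Euler equation reads
\[
\partial_tv+\omega\hat v^\perp+\nabla\big(\tilde p+\tfrac12|v|^2-v_{\cS}\cdot v\big)=0 .
\]
We test it against $\nabla^\perp\psi_a$, which is justified by cutting off $\psi_a$ at infinity. Since $\int v\cdot\nabla\varphi_a=(\cM_2q)_a$, Newton's laws give
\[
(\cM q')_a+(mr\tilde\ell^\perp,0)_a=-\int_{\cF_0}\omega\,\hat v^\perp\cdot\nabla\varphi_a-\int_{\partial\cS_0}\big(\tfrac12|v|^2-v_{\cS}\cdot v\big)\,\xi_a\cdot n .
\]
The field $(v\cdot\xi_a)v-\frac12|v|^2\xi_a$ has divergence $\omega v^\perp\cdot\xi_a$. It has no flux at infinity, because $v=\Gamma x^\perp/(2\pi|x|^2)+O(|x|^{-2})$. Hence the right hand side equals
\[
\int_{\cF_0}\omega\,\hat v\cdot\nabla\chi_a+\int_{\cF_0}\omega\,v_{\cS}^\perp\cdot\xi_a+\int_{\partial\cS_0}v\cdot\big[(\xi_a\cdot n)v_{\cS}-(v_{\cS}\cdot n)\xi_a\big].
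\]
The first integral is $\frac d{dt}\int\omega\chi_a$. The bracket is $(v_{\cS}^\perp\cdot\xi_a)\tau$, where $\tau$ is the counterclockwise unit tangent. Let $\Sigma$ be the measure $\omega\,dx+(v\cdot\tau)\,ds$, whose mass is $\Gamma$. With $\mathcal I:=\int x\,d\Sigma$ and $P_\flat:=(P_1,P_2)$, we have obtained
\begin{equation}\label{Pprime}
P_\flat'=\Gamma\tilde\ell^\perp-r\mathcal I-mr\tilde\ell^\perp,\qquad P_3'=\tilde\ell\cdot\mathcal I .
\end{equation}
For $a=1,2$ we have $\psi_a=(x^\perp-\mathbf c)_a-\chi_a$ with a constant vector $\mathbf c$, and $(\cM_2q)_a=\int v\cdot\nabla^\perp\psi_a=-\int\psi_a\,d\Sigma$. Therefore $P_\flat=m\tilde\ell-\mathcal I^\perp+\Gamma\mathbf c$, and \eqref{Pprime} becomes
\[
P_\flat'=\Gamma\tilde\ell^\perp-r(P_\flat-\Gamma\mathbf c)^\perp,\qquad P_3'=\tilde\ell\cdot(P_\flat-\Gamma\mathbf c)^\perp .
\]
Finally $\Gamma'=0$.
\end{proof}

From now on we use the \emph{state} $d(t):=(\omega(t),\Pi(t))$, and the data are $d=(\omega_0,\Pi_0)$. On $\cE_U$ this is an invertible bounded linear change of variables.

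\subsection{Lagrangian formulation}

For $x\in D$ let $Z(t,x):=f^{-1}(Y(t,f(x)))$. Let $d\mu:=|f'|^2(\omega_0\circ f)\,dy$ and $\tilde\chi:=\chi\circ f$. By uniqueness for the exterior Dirichlet problem,
\begin{equation}\label{chi}
\tilde\chi_1+i\tilde\chi_2=ic_0(z-z^*).
\end{equation}
The Biot--Savart law \cite[Section 2]{GLS} says that the stream function of $\hat v$, evaluated at $f(z)$, is up to a constant
\[
\frac1{2\pi}\int\log\frac{|z-Z(t,y)|}{|z-Z(t,y)^*|}\,d\mu(y)+\frac\Gamma{2\pi}\log|z|-q\cdot\tilde\chi(z).
\]
Consequently
\begin{gather}
\label{eqZ}
\partial_tZ=i\rho(Z)\big(\overline{I[Z]}+\Gamma Z^*\big)-2\pi\rho(Z)\sum_aq_a\nabla^\perp\tilde\chi_a(Z),\\
\nonumber
I[Z](t,x):=\int\Big(\frac1{Z(t,x)-Z(t,y)}-\frac1{Z(t,x)-Z(t,y)^*}\Big)d\mu(y).
\end{gather}
The term $a=3$ grows at infinity. To remove this growth we set $W:=e^{i\theta}Z$, $b_a:=-2\pi\rho\nabla^\perp\tilde\chi_a$ for $a=1,2$, and $b_3:=iz-2\pi\rho\nabla^\perp\tilde\chi_3$. We arrive at the closed system
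\begin{equation}\label{sys}
\begin{gathered}
\partial_tW=i\rho(e^{-i\theta}W)\big(\overline{I[W]}+\Gamma W^*\big)+\sum_aq_ae^{i\theta}b_a(e^{-i\theta}W),\\
\theta'=q_3,\qquad \Pi'=\mathcal B(q,\Pi),\qquad q=\cM^{-1}\Big(P+\int\tilde\chi\big(e^{-i\theta}W(t,y)\big)d\mu(y)\Big).
\end{gathered}
\end{equation}
The flows are recovered from
\begin{equation}\label{recover}
h'=e^{i\theta}(q_1+iq_2),\qquad \Phi^{\cF}(t,f(x))=h+e^{i\theta}f\big(e^{-i\theta}W(t,x)\big).
\end{equation}
Each $W(t,\cdot)$ is a homeomorphism of $D$ which preserves the unit circle and distorts areas by a uniformly bounded factor.

We call a smooth function $F$ of several real variables \emph{admissible} if for some $K$
\begin{equation}\label{adm}
\sup|\partial^\beta F|+\operatorname{Lip}(\partial^\beta F)\leq K^{|\beta|}\beta!\,(|\beta|!)^{s-1}\qquad\text{for all }|\beta|\geq1 .
\end{equation}
Suppose that $\partial\cS_0$ is Gevrey of order $s$. Then $f-c_0z$, $f'$, $z-f/f'$ and $\psi_a\circ f$ are $\cG^s$ functions of $1/z$ in the closed unit disk. So are $\rho$ and the $b_a$, since $2\pi\rho\nabla^\perp\tilde\chi_a=\xi_a(f)/f'-2\pi\rho\nabla^\perp(\psi_a\circ f)$. It follows that the functions $\rho(e^{-i\theta}z)$, $z^*$ and $e^{i\theta}b_a(e^{-i\theta}z)$ of $(z,\theta)$ are bounded, Lipschitz and admissible on $D\times\R$. The same holds for $\tilde\chi(e^{-i\theta}z)$ when $|z|$ is bounded. Finally $e^{i\theta}f(e^{-i\theta}z)$ is admissible on $D\times\R$.

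\subsection{Regularity lemmas}

Let $s\geq2$ and fix an integer $N\geq1$. We set
\[
R:=2N^{s-1}\geq2N,\qquad \Lambda(\delta):=R+\log^+(1/\delta).
\]
For $0\leq k\leq N$ and $0<\delta'\leq\delta$, the inequality $(1+x/R)^k\leq e^{x/2}$, $x\geq0$, gives
\begin{equation}\label{slow}
\Lambda(\delta')^k\leq(\delta/\delta')^{1/2}\Lambda(\delta)^k .
\end{equation}
In particular $\delta\Lambda(\delta)^k$ is increasing. For a function $g$ on a set $E\subset\C$ we define
\[
\|g\|_k:=R^{-k}\sup_E|g|+\sup_{z\neq z'}\frac{|g(z)-g(z')|}{|z-z'|\,\Lambda(|z-z'|)^{k+1}} .
\]
Since $\Lambda\geq R$, we have
\begin{equation}\label{alg}
\|g\tilde g\|_{j+k}\leq\|g\|_j\|\tilde g\|_k,\qquad \|g\|_{k+1}\leq R^{-1}\|g\|_k .
\end{equation}
To a formal series $\bg=\sum g_kX^k$ of functions on $E$ we attach two numerical series:
\[
\|\bg\|:=\sum_{k\geq0}\|g_k\|_kX^k,\qquad [\bg]:=\sum_{k\geq1}\|g_k\|_{k-1}X^k .
\]
The sign $\ll$ denotes majorization of the moduli of the coefficients, up to a fixed order not exceeding $N$. With a prime for $d/dX$, we have
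\begin{equation}\label{series}
\|\bg\tilde\bg\|\ll\|\bg\|\,\|\tilde\bg\|,\qquad\|\bg\|\ll\|g_0\|_0+[\bg],\qquad[\bg]'=\|\bg'\| .
\end{equation}
In the next two lemmas $A$ is a series with nonnegative coefficients and $A(0)=0$. It is essential that the constants do not depend on $N$.

\begin{Lemma}\label{comp}
Let $F$ be an admissible function of $j_0$ real variables. Let $g_0$ be a $1$-Lipschitz map from $E$ to the domain of $F$, and let each component of $\bg$ satisfy $[\,\cdot\,]\ll A$. Then the formal composition satisfies
\[
[F(\bg)]\ll\frac{j_0KA}{1-j_0KA}.
\]
\end{Lemma}

\begin{proof}
We have $F(\bg)=\sum_\beta\frac1{\beta!}\partial^\beta F(g_0)(\bg-g_0)^\beta$. For $|\beta|=j$ with $1\leq j\leq N$, we have $j!\leq N^{j-1}$, so \eqref{adm} gives $\|\partial^\beta F(g_0)/\beta!\|_0\leq K^jR^{j-1}$. By \eqref{alg}, a product of $j$ coefficients of $\bg-g_0$, of orders $k_1+\dots+k_j=k$, satisfies
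\[
\|\cdot\|_{k-1}\leq R^{1-j}\|\cdot\|_{k-j}\leq R^{1-j}A_{k_1}\cdots A_{k_j}.
\]
The powers of $R$ cancel. There are at most $j_0^j$ indices $\beta$ of length $j$, and we sum over $j\geq1$.
\end{proof}

\begin{Lemma}\label{sing}
Let $\bg$ be complex-valued, with $g_0(z)=z$ and $[\bg]\ll A$. For $\varpi\in L^1\cap L^\infty(E)$ one has, with an absolute constant $C$,
\[
\Big\|\int_E\frac{\varpi(y)\,dy}{\bg(\cdot)-\bg(y)}\Big\|\ll\frac{C\|\varpi\|_{L^1\cap L^\infty}}{1-3A}.
\]
\end{Lemma}

\begin{proof}
Write $1/(1-3A)=\sum m_kX^k$. This series majorizes $1/(1-A)$ and $(1+A)/(1-A)^2$. By assumption
\begin{equation}\label{quot}
\frac{\bg(z)-\bg(y)}{z-y}-1\ll A\big(\Lambda(|z-y|)X\big).
\end{equation}
Hence the coefficients $H_k(z,y)$ of $1/(\bg(z)-\bg(y))$ satisfy
\begin{equation}\label{kernel}
|H_k(z,y)|\leq m_k|z-y|^{-1}\Lambda(|z-y|)^k .
\end{equation}
By \eqref{slow} we get, for every $\delta>0$,
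\begin{equation}\label{near}
\int_{|y-z|\leq\delta}|H_k(z,y)|\,dy\leq4\pi m_k\,\delta\Lambda(\delta)^k .
\end{equation}
Using \eqref{near} with $\delta=1$, and \eqref{kernel} for $|y-z|>1$, we find $|\int H_k\varpi|\leq Cm_kR^k\|\varpi\|_{L^1\cap L^\infty}$.

Now let $|z-z'|=\delta$. By \eqref{near}, the region $|y-z|\leq2\delta$ contributes at most $Cm_k\delta\Lambda(\delta)^k\|\varpi\|_\infty$ to the integrals at $z$ and at $z'$. Outside this region $|y-z'|\geq|y-z|/2\geq\delta$. We apply \eqref{quot} to the three factors in
\[
\frac1{\bg(z)-\bg(y)}-\frac1{\bg(z')-\bg(y)}=\frac{\bg(z')-\bg(z)}{(\bg(z)-\bg(y))(\bg(z')-\bg(y))}
\]
and obtain $|H_k(z,y)-H_k(z',y)|\leq2m_k\delta\Lambda(\delta)^k|z-y|^{-2}$. It remains to observe that the integral of $|\varpi(y)||z-y|^{-2}$ over $|y-z|>2\delta$ is at most $C\Lambda(\delta)\|\varpi\|_{L^1\cap L^\infty}$.
\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}\label{SecU}

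We assume (i), and we fix a solution and $T>0$. Choose $R_0>1$ such that $|W(t,y)|\leq R_0$ for $|t|\leq T$ and $y\in\supp\mu$.

\subsection{Iteration}

Given $t_0\in[-T,T]$ and $z\in D$, let $\bW(z)=z+\sum_{k\geq1}W_k(z)X^k$ be the Taylor series at $t_0$ of the trajectory $W(\cdot,x)$ which passes through $z$ at time $t_0$. The Taylor series $\boldsymbol\theta$ and $\boldsymbol\Pi$ of $\theta$ and $\Pi$ at $t_0$ are regarded as series of constant functions on $D$. For $C_1>0$, let
\begin{equation}\label{defB}
B(X):=\frac{1-\sqrt{1-2C_1^2X}}{C_1},\qquad\text{so that}\qquad B'=\frac{C_1}{1-C_1B},\quad B(0)=0 .
\end{equation}

\begin{Proposition}\label{iter}
There is $C_1>0$ such that the following holds for all integers $0\leq k\leq N$. The functions $W(\cdot,x)$, $\theta$, $\Pi$ are of class $C^k$ on $[-T,T]$, and for each $t_0\in[-T,T]$
\[
[\bW]\ll B,\quad[\boldsymbol\theta]\ll B,\quad[\boldsymbol\Pi]\ll B\qquad\text{up to order }k .
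\]
\end{Proposition}

\subsection{Proof of Proposition \ref{iter}}\label{SecIter}

We fix $N$ and argue by induction on $k$. There is nothing to prove for $k=0$. Assume the statement for some $k<N$. In this subsection majorizations are up to order $k$, and the constants $C$ are independent of $N$, $k$, $t_0$ and $C_1$.

Call a series \emph{controlled} if $\|\cdot\|\ll C/(1-CB)$. By \eqref{series} and the relation
\[
(1-CB)^{-1}(1-C'B)^{-1}\ll\big(1-(C+C')B\big)^{-1},
\]
sums, products and conjugates of controlled series are controlled. We show that the right hand sides in \eqref{sys} are of class $C^k$ and have controlled Taylor series.

\subsubsection{Estimate of the regular terms}

By Lemma \ref{comp} and \eqref{series}, the series of $\Pi$, $\rho(e^{-i\theta}W)$, $W^*$ and $e^{i\theta}b_a(e^{-i\theta}W)$ are controlled. So is that of $\tilde\chi(e^{-i\theta}W)$ on $\{1\leq|z|\leq R_0\}$. Integrating against $\mu$, we see that $q$ is of class $C^k$ with a controlled series.

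\subsubsection{Estimate of $I[W]$}

We extend $\bW$ to $D^*:=\{1/R_0\leq|z|\leq1\}$ by $\bW(z):=\bW(z^*)^*$. The two definitions agree on the unit circle, because the flow preserves this circle. The map $z\mapsto z^*$ is admissible on $D$ and Lipschitz on $D^*$. So Lemma \ref{comp} gives $[\bW]\ll CB/(1-CB)$ on $D^*$.

If $z\in D$ and $z'\in D^*$, the segment $[z,z']$ contains a point $z''$ of the unit circle. Comparing the values at $z$ and $z'$ with the value at $z''$, and using that $\delta\Lambda(\delta)^j$ is increasing, we obtain
\[
[\bW]\ll A:=\frac{CB}{1-CB}\qquad\text{on }E:=D\cup D^* .
\]
Let $\varpi\,dy$ be the image of $\mu$ under $W(t_0,\cdot)$ minus its image under $W(t_0,\cdot)^*$. Then $\|\varpi\|_{L^1\cap L^\infty}\leq C$. Differentiating $I[W]$ under the integral sign yields the series
\[
\int_E\frac{\varpi(y)\,dy}{\bW(z)-\bW(y)} .
\]
It is controlled by Lemma \ref{sing}, since $1/(1-3A)\ll1/(1-4CB)$.

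Let us justify this differentiation. For fixed $x$ and almost every $y$, the integrand of $I[W]$ is of class $C^k$ in $t$. By \eqref{kernel} and \eqref{slow}, its time derivatives of order at most $k$ are bounded by a multiple of
\[
1+|W(t,x)-W(t,y)|^{-3/2}+|W(t,x)-W(t,y)^*|^{-3/2}.
\]
They are therefore bounded in $L^{5/4}(|\mu|)$, uniformly for $|t|\leq T$. Their integrals are continuous in $t$ by Vitali's theorem, and each is a primitive of the next by Fubini's theorem.

\subsubsection{Conclusion}

By \eqref{sys}, the functions $W(\cdot,x)$, $\theta$, $\Pi$ are of class $C^{k+1}$. By \eqref{series}, the series $[\bW]'$, $[\boldsymbol\theta]'$, $[\boldsymbol\Pi]'$ are majorized up to order $k$ by $C/(1-CB)$. We take $C_1$ equal to this last constant $C$. The majorant is then $B'$, and integration in $X$ gives the statement at rank $k+1$.\qed

\subsection{End of the proof}

We use Proposition \ref{iter} with $k=N$, and apply Lemma \ref{comp} and \eqref{series} to \eqref{recover}. All the majorants are convergent series independent of $N$. Hence there is $L$, independent of $N$ and $t_0$, such that the $N$-th Taylor coefficients of $h$, $\theta$ and $\Phi^{\cF}$, as functions of $z$, satisfy $\|\cdot\|_{N-1}\leq L^N$.

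Let $\nu\in(0,1)$. We have $R^N\leq C^N(N!)^{s-1}$. For $\delta\leq1$, as $s\geq2$,
\[
\delta\Lambda(\delta)^N\leq2^N\big(R^N+(1-\nu)^{-N}N!\big)\delta^\nu\leq C_\nu^N(N!)^{s-1}\delta^\nu .
\]
Since $f$ is bi-Lipschitz, we conclude that for $|t|\leq T$, $N\geq1$ and $x,x'\in\overline{\cF_0}$,
\begin{gather*}
|h^{(N)}(t)|+|\theta^{(N)}(t)|+|\partial_t^N\Phi^{\cF}(t,x)|\leq L^N(N!)^s,\\
|\partial_t^N\Phi^{\cF}(t,x)-\partial_t^N\Phi^{\cF}(t,x')|\leq L_\nu^N(N!)^s\,|\Phi^{\cF}(t,x)-\Phi^{\cF}(t,x')|^\nu,
\end{gather*}
with new constants $L$ and $L_\nu$.

Suppose that $\omega_0\neq0$. Given $T'<T$, take $\nu=\exp(-c(T-T')\|\omega_0\|_\infty)$ and use the H\"older bound of the flow on $[-T',T']$. This gives the Gevrey bounds on $[-T',T']$ in the norm of (ii). By Taylor's formula, the pointwise derivatives are also derivatives in this norm. If $\omega_0=0$, Lemma \ref{sing} is not needed, so we may take $\Lambda\equiv R$ and $\nu=1$. This proves (ii).\qed

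\begin{Remark}
If $\supp\omega_0$ does not meet $\partial\cS_0$, then $\Phi^{\cS}$ is Gevrey of order $2$ for any smooth body. Indeed, run the induction with $s=2$ on the set $W(t_0,\supp\mu)$ instead of $D$. This set stays in some region $\{|z|\geq1+\epsilon\}$, where all the coefficients are analytic. It is at a positive distance from its reflection, so the increments between the two sets are controlled by the suprema. By Theorem \ref{generic} this order is optimal too.
\end{Remark}

\subsection{Dependence on the data}

From here until the end of Section \ref{SecN}, the boundary is only assumed to be $C^\infty$.

\begin{Lemma}\label{poly}
The functions $Z(\cdot,x)$, $\Phi^{\cF}(\cdot,x)$, $\theta$, $q$, $\Pi$ are $C^\infty$. Let $U\subset\cF_0$ be bounded and open. Their $k$-th derivatives at $t=0$ are homogeneous polynomials of $d\in L^\infty(U)\times\R^4$, of degree $k$ for the first three and $k+1$ for the last two. They are jointly continuous in $(d,x)$.
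\end{Lemma}

\begin{proof}
For fixed $N$, Section \ref{SecIter} uses \eqref{adm} only for $|\beta|\leq N$. These bounds hold for any smooth boundary, with $s=2$ and $K$ depending on $N$. This gives the smoothness.

At $t_0=0$ the constants depend only on $N$, on $U$, on the solid and on a bound for $d$. So the Taylor coefficients are bounded, and equicontinuous in $x$, when $d$ is bounded. By \eqref{sys} and \eqref{recover}, each coefficient is obtained from the preceding ones by sums, products, multiplication by functions independent of $d$, and absolutely convergent integration against $\mu$. Polynomial dependence and the degrees follow by induction.
\end{proof}

The next lemma follows from the usual Osgood argument, compare \cite{DL}.

\begin{Lemma}\label{stab}
Consider data whose vorticities are continuous on $\overline{\cF_0}$ and supported in a fixed bounded set. If $\tilde d\to d$ in $L^\infty\times\R^4$, then for each $t\in\R$ one has $\tilde Y(t,\cdot)\to Y(t,\cdot)$ locally uniformly, and $\tilde d(t)\to d(t)$ in $L^\infty\times\R^4$.
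\end{Lemma}

\begin{proof}
The function $e:=\sup_D|W-\tilde W|+|\theta-\tilde\theta|+|\Pi-\tilde\Pi|$ is finite and continuous in $t$. We work on a bounded time interval, as long as $e\leq1$. The regular terms of \eqref{sys} for the two solutions differ by $O(e+\|d-\tilde d\|)$.

In $I$, replacing $\tilde\mu$ by $\mu$ costs $O(\|d-\tilde d\|)$. In its first term, the labels $y$ with $|W(t,x)-W(t,y)|\leq4e$ contribute $O(e)$ for both solutions. For the other labels, the integrands differ by at most $4e|W(t,x)-W(t,y)|^{-2}$. The reflected term is handled in the same way. Thus
\[
e(t)\leq C\|d-\tilde d\|+C\Big|\int_0^te\,(1+|\log e|)\Big|,
\]
and $e\to0$ by Osgood's lemma. The vorticities converge because they are transported and $\omega(t)$ is uniformly continuous.
\end{proof}

\section{Proof of Theorem \ref{generic}}\label{SecL}

The main step is a lower bound for the polynomials of Lemma \ref{poly}.

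\begin{Proposition}\label{lower}
Let $U\subset\cF_0$ be nonempty, bounded and open, and let $x_*\in\cF_0$. There is $c_1>0$ such that for all $k\geq1$,
\[
\sup|q^{(k)}(0)|\geq c_1^k(k!)^2\qquad\text{and}\qquad\sup|\partial_t^{k+1}\Phi^{\cF}(0,x_*)|\geq c_1^k(k!)^2 ,
\]
the suprema being taken over the data with $\Pi_0=0$, $\omega_0\in C_c(U)$ and $\|\omega_0\|_\infty\leq1$.
\end{Proposition}

It is proved in Sections \ref{SecRed}--\ref{SecEst}.

\subsection{Reduction to a common form}\label{SecRed}

If $\Pi_0=0$, then $\Pi\equiv0$ by Lemma \ref{impulse}. Hence $\cM q=\int\tilde\chi(Z)\,d\mu$, and \eqref{eqZ} becomes
\[
\partial_tZ(t,x)=\int K\big(Z(t,x),Z(t,y)\big)d\mu(y),\qquad K(z,z')=\frac{i\rho(z)}{\bar z-\bar z'}+S(z,z'),
\]
where $S$ is real analytic for $|z|,|z'|>1$. Let $z_*:=f^{-1}(x_*)$ and $\eta(t):=(\theta(t),Z(t,z_*))\in\R^3$. Then $\eta'=\int\mathcal L(\eta,Z(t,y))\,d\mu(y)$, where $\mathcal L$ is real analytic near $(\eta(0),z)$ whenever $|z|>1$ and $z\neq z_*$. We consider two quantities of the form
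\[
O(t)=\int\Xi\big(\eta(t),Z(t,y)\big)\,d\mu(y),
\]
with $\Xi$ real analytic near the same points. For each we set $\phi:=\rho\,\partial_z\Xi(\eta(0),\cdot)$, where $\partial_z$ is the Wirtinger derivative.

\begin{itemize}
\item For the solid, $O:=(\cM q)_1-i(\cM q)_2$. By \eqref{chi}, $\Xi=-ic_0(\bar z-1/z)$. So $\phi$ is a nonzero multiple of $1/(z^2f'\,\overline{f'})$. As $z^2f'$ is not constant, $\partial_z\phi\not\equiv0$.
\item For the particle, $O$ is the complex conjugate of
\[
\partial_t\Phi^{\cF}(t,x_*)=e^{i\theta}\Big(f'(Z)\,\partial_tZ+\sum_aq_a\xi_a(f(Z))\Big)(t,z_*).
\]
Near $z_*$, the function $\Xi(\eta(0),z)$ is a nonzero multiple of $1/(z-z_*)$ plus a real analytic function. So $\partial_z\phi$ is unbounded there, and again $\partial_z\phi\not\equiv0$.
\end{itemize}
In both cases, by analyticity on the connected set $\{|z|>1\}\setminus\{z_*\}$, there is a point of $f^{-1}(U)\setminus\{z_*\}$ where $\partial_z\phi\neq0$. \emph{We translate the coordinate $z$ so that this point is $0$.} Let $S_k$ be the supremum of $|O^{(k)}(0)|$ over the data of Proposition \ref{lower}. It suffices to prove that $S_k\geq c^k(k!)^2$. In this section $c$ and $C$ denote positive constants independent of $k$.

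\subsection{Formal identities}

A real analytic function of $z$ near $0$ extends to a holomorphic function of $\bz=(z,w)\in\C^2$, the real points being those where $w=\bar z$. The kernel $K$ and its conjugate extend to
\[
K(\bz,\bz')=\frac{i\rho(\bz)}{w-w'}+S(\bz,\bz'),\qquad\tilde K(\bz,\bz')=\frac{-i\rho(\bz)}{z-z'}+\tilde S(\bz,\bz'),
\]
with $S$ and $\tilde S$ holomorphic near the origin. Consider $k+1$ points $\bz_0,\dots,\bz_k$. The action of a unit point vortex at $\bz_l$ is the vector field
\[
V_l:=\mathcal L(\eta,\bz_l)\cdot\partial_\eta+\sum_{j\neq l}\big(K(\bz_j,\bz_l)\partial_{z_j}+\tilde K(\bz_j,\bz_l)\partial_{w_j}\big).
\]
We define
\begin{equation}\label{defG}
G(\bz_0,\dots,\bz_k):=\sum V_{l_k}\cdots V_{l_1}\Xi(\eta,\bz_{l_0})\Big|_{\eta=\eta(0)},
\end{equation}
where the sum runs over all orderings $(l_0,\dots,l_k)$ of $\{0,\dots,k\}$.

\begin{Lemma}\label{multi}
Let $\mu_0,\dots,\mu_k$ be probability measures with bounded densities and disjoint compact supports near $0$. Let $\mu=\sum\alpha_j\mu_j$ with $\alpha\in\R^{k+1}$. Then the coefficient of $\alpha_0\cdots\alpha_k$ in the polynomial $O^{(k)}(0)$ is $\int G\,d\mu_0\cdots d\mu_k$.
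\end{Lemma}

\begin{proof}
Let $J\subset\{0,\dots,k\}$. Let $g$ be a function of $\eta$ and of the real points $(z_j)_{j\in J}$, smooth when these points are distinct. For small $t$ set
\[
\langle g\rangle(t):=\int g\big(\eta(t),(Z(t,y_j))_{j\in J}\big)\,d\mu_0(y_0)\cdots d\mu_k(y_k).
\]
By Lemma \ref{poly}, $\langle g\rangle^{(i)}(0)$ is a polynomial in $\alpha$ for each $i$. Let $c_i(g,J)$ be its coefficient of $\prod_{l\notin J}\alpha_l$. To compute this coefficient we may set $\alpha_j=0$ for $j\in J$. No self-interaction then occurs in the chain rule, which gives $\langle g\rangle'=\sum_{l\notin J}\alpha_l\langle V_lg\rangle$. Hence
\[
c_{i+1}(g,J)=\sum_{l\notin J}c_i(V_lg,J\cup\{l\}).
\]
We start from $O=\sum_l\alpha_l\langle\Xi(\eta,z_l)\rangle$ and apply this relation $k$ times.
\end{proof}

The function $G$ is a sum of holomorphic functions divided by products of the differences $z_j-z_l$ and $w_j-w_l$. Its most singular part along $w_k=w_0$ can be computed exactly.

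\begin{Lemma}\label{top}
Each of $z_k-z_0$ and $w_k-w_0$ occurs at most $k$ times in these denominators. On $\{w_k=w_0\}$,
\begin{equation}\label{pole}
(w_k-w_0)^kG=i(-1)^{k-1}\big((k-1)!\big)^2\big(\phi(\bz_k)-\phi(\bz_0)\big)\prod_{l=1}^{k-1}\big(\tilde K(\bz_k,\bz_l)-\tilde K(\bz_0,\bz_l)\big).
\end{equation}
\end{Lemma}

\begin{proof}
In a term of \eqref{defG}, these two differences can appear only once both indices $0$ and $k$ have been used. At that step their exponents are at most $1$, and each later operator raises them by at most $1$. So the exponents are at most $k$, with equality only if $\{l_0,l_1\}=\{0,k\}$.

At $\eta=\eta(0)$, the sum $V_0\Xi(\eta,\bz_k)+V_k\Xi(\eta,\bz_0)$ equals $i(\phi(\bz_k)-\phi(\bz_0))/(w_k-w_0)$, up to terms without this denominator. To reach the exponent $k$, each remaining $V_l$ must act on the power of $w_k-w_0$. This produces the factor $(-1)^{k-1}(k-1)!\prod_lV_l(w_k-w_0)$ for each of the $(k-1)!$ orderings of $\{1,\dots,k-1\}$.
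\end{proof}

\subsection{Proof of Proposition \ref{lower}}\label{SecEst}

We join real configurations of vortices to a complex one where \eqref{pole} applies, using a single complex parameter $\zeta$ with $|\zeta|\leq2$.

Let $\lambda\in(0,1/100)$ be small, independently of $k$. Set $\varepsilon_j:=\lambda^j$ for $1\leq j\leq k$, and $\varepsilon_0:=\varepsilon_k$. For $y_0,\dots,y_k$ in the unit disk, let
\[
\bz_j(\zeta,y):=\varepsilon_j\Big(\mathbf e_j+\frac{1+\zeta^2}{100}\,(y_j,\bar y_j)\Big),\qquad
\mathbf e_j:=\begin{cases}(0,0)&\text{if }j=0,\\(1,1)&\text{if }0<j<k,\\(1-i\zeta,1+i\zeta)&\text{if }j=k.\end{cases}
\]
Fix a continuous radial probability density $\kappa$ supported in the unit disk, and define
\[
F(\zeta):=(1+\zeta^2)^k\Big(\prod_{j=0}^k\varepsilon_j^2\Big)\int G\big(\bz_0(\zeta,y),\dots,\bz_k(\zeta,y)\big)\prod_{j=0}^k\kappa(y_j)\,dy_j .
\]
The only differences which can vanish for $|\zeta|\leq2$ are
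\begin{equation}\label{diff}
\begin{aligned}
z_k-z_0&=\varepsilon_k(1-i\zeta)\big(1+\tfrac{1+i\zeta}{100}(y_k-y_0)\big),\\
w_k-w_0&=\varepsilon_k(1+i\zeta)\big(1+\tfrac{1-i\zeta}{100}(\bar y_k-\bar y_0)\big).
\end{aligned}
\end{equation}
By Lemma \ref{top}, $F$ is therefore holomorphic in a neighborhood of $\{|\zeta|\leq2\}$.

\subsubsection{Estimate of $F$ on $[-1,1]$}

For $\zeta\in[-1,1]$ the points $\bz_j$ are real. The image $\mu_j$ of $\kappa\,dy_j$ under $y_j\mapsto z_j$ has a continuous density bounded by $C\varepsilon_j^{-2}$, and the $\mu_j$ have disjoint supports. So for any signs $\sigma_j=\pm1$, the measure $\mu=\sum\sigma_j\varepsilon_j^2\mu_j$ comes from some $\omega_0\in C_c(U)$ with $\|\omega_0\|_\infty\leq C$.

Since $O^{(k)}(0)$ is homogeneous of degree $k+1$, averaging $\sigma_0\cdots\sigma_k\,O^{(k)}(0)$ over the signs retains only the monomial $\alpha_0\cdots\alpha_k$. By Lemma \ref{multi},
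\begin{equation}\label{F1}
|F|\leq C^kS_k\qquad\text{on }[-1,1].
\end{equation}

\subsubsection{Estimate of $F(i)$}

At $\zeta=i$ the points do not depend on $y$. They are $\bz_0=(0,0)$, $\bz_k=(2\varepsilon_k,0)$, and $\bz_l=(\varepsilon_l,\varepsilon_l)$ for $0<l<k$. By \eqref{diff}, $F(i)$ is the right hand side of \eqref{pole} multiplied by
\[
\Big(\frac2{\varepsilon_k}\Big)^k\Big(\prod_{j=0}^k\varepsilon_j^2\Big)\iint\Big(1+\frac{\bar y_k-\bar y_0}{50}\Big)^{-k}\kappa(y_0)\kappa(y_k)\,dy_0\,dy_k .
\]
The integral equals $1$ by the mean value property. Integrating $\partial_z$ along the segment from $\bz_0$ to $\bz_k$, we find
\begin{gather*}
\phi(\bz_k)-\phi(\bz_0)=2\varepsilon_k\big(\partial_z\phi(0)+O(\lambda)\big),\\
\tilde K(\bz_k,\bz_l)-\tilde K(\bz_0,\bz_l)=2\varepsilon_k\varepsilon_l^{-2}\big(i\rho(0)+O(\lambda)\big),
\end{gather*}
uniformly in $k$ and $l$. For $\lambda$ small this gives $|F(i)|\geq c^k\varepsilon_k^4((k-1)!)^2$. Since $\varepsilon_k=\lambda^k$, we get, with a smaller $c$,
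\begin{equation}\label{F2}
|F(i)|\geq c^k(k!)^2 .
\end{equation}

\subsubsection{Estimate of $F$ on $\{|\zeta|=2\}$}

We use the complex coordinates $(\eta-\eta(0))/\lambda$, $\bz_0/\lambda$, and $(\bz_j-\bz_0)/\varepsilon_j$ for $1\leq j\leq k$, with the supremum norm. Let $\mathcal O$ be the open set where the components of the first two groups have modulus less than $1$, and all the others have modulus in $(1/2,4)$. For $|\zeta|=2$ we have $1\leq|1\pm i\zeta|\leq3$. So the point $(\eta(0),\bz(\zeta,y))$ lies in $\mathcal O$, at distance at least $1/4$ from its boundary.

In $\mathcal O$, the distances $|z_j-z_l|$ and $|w_j-w_l|$ are at least $\max(\varepsilon_j,\varepsilon_l)/4$ for $j\neq l$. Let $\alpha_l\in\C$ with $|\alpha_l|=\varepsilon_l^2$. Then for all $j$ and $l$,
\[
|\alpha_lV_l\eta|+|\alpha_lV_l\bz_j|\leq C\varepsilon_l .
\]
We claim that $|\alpha_lV_l(\bz_j-\bz_0)|\leq C\varepsilon_j$. If $\varepsilon_l\leq\varepsilon_j$, this follows from the previous bound. If $\varepsilon_l>\varepsilon_j$, the gradients of $K(\cdot,\bz_l)$ and $\tilde K(\cdot,\bz_l)$ are $O(\varepsilon_l^{-2})$ on the segment $[\bz_0,\bz_j]$, and the claim follows again.

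Thus in our coordinates the holomorphic vector field $V:=\sum\alpha_lV_l$ is bounded by $Ck$ on $\mathcal O$. Its integral curve through the above point is holomorphic, and stays in $\mathcal O$, for complex times $|t|<c/k$. The function $\sum\alpha_j\Xi(\eta,\bz_j)$ is bounded by $C$ on $\mathcal O$. Cauchy's inequality in $t$ gives, at that point,
\[
\Big|V^k\sum_j\alpha_j\Xi(\eta,\bz_j)\Big|\leq C^kk^kk! .
\]
The coefficient of $\alpha_0\cdots\alpha_k$ in this polynomial is $G$. So Cauchy's inequality in $\alpha$ bounds $|G|\prod\varepsilon_j^2$ by the same quantity. Therefore
\begin{equation}\label{F3}
|F|\leq C^k(k!)^2\qquad\text{on }\{|\zeta|=2\}.
\end{equation}

\subsubsection{Conclusion}

Let $\vartheta\in(0,1)$ be the harmonic measure of $[-1,1]$ in $\{|\zeta|<2\}\setminus[-1,1]$, seen from $i$. It is an absolute constant. Since $\log|F|$ is subharmonic, \eqref{F1}--\eqref{F3} give
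\[
c^k(k!)^2\leq(C^kS_k)^\vartheta\big(C^k(k!)^2\big)^{1-\vartheta}.
\]
Hence $S_k\geq(c/C)^{k/\vartheta}(k!)^2$, and Proposition \ref{lower} is proved.\qed

\subsection{End of the proof}

For rational numbers $t_0$ and $s\in[1,2)$, and an integer $L\geq1$, consider
\begin{align*}
\mathcal C&:=\{d\in\cE_U:\ |q^{(k)}(t_0)|\leq L^{k+1}(k!)^s\text{ for all }k\},\\
\mathcal C'&:=\{(d,x)\in\cE_U\times\cF_0:\ |\partial_t^{k+1}\Phi^{\cF}(t_0,x)|\leq L^{k+1}(k!)^s\text{ for all }k\}.
\end{align*}
By uniqueness, the moduli appearing here are equal to those at time $0$ for the data $d(t_0)$ and the point $Y(t_0,x)$. So both sets are closed, by Lemmas \ref{poly} and \ref{stab}.

Suppose that $\mathcal C$ has an interior point $d$. By density we may assume $\omega_0\in C_c(U)$. Let $U'$ be an open disk whose closure lies in $Y(t_0,U)$. For $d'\in\cE_{U'}$, consider the solution whose state at time $t_0$ is $d(t_0)+d'$, and apply Lemma \ref{stab} from time $t_0$ to time $0$. There is $\epsilon>0$ such that, if $\|d'\|\leq\epsilon$, the state at time $0$ has vorticity in $C_c(U)$ and belongs to $\mathcal C$. The first inequality in \eqref{cheb} then gives
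\[
|q^{(k)}(0)|\leq(2L/\epsilon)^{k+1}(k!)^s
\]
for all $k$ and all data in the unit ball of $\cE_{U'}$. This contradicts Proposition \ref{lower}.

If $(d,x)$ is an interior point of $\mathcal C'$, we argue in the same way, following in each perturbed solution the particle located at $x_*:=Y(t_0,x)$ at time $t_0$. Its position at time $0$ is close to $x$, and we contradict the second bound of Proposition \ref{lower}.

So these countably many sets are nowhere dense. If $\Phi^{\cS}$ is Gevrey of some order less than $2$ on an interval, then so is $q$, and $d$ belongs to one of the sets $\mathcal C$. This proves the first assertion. The second follows from the Kuratowski--Ulam theorem: a meagre subset of $\cE_U\times\cF_0$ has a meagre section over each $d$ in a residual set.\qed

\section{Proof of Theorem \ref{main}: necessity}\label{SecN}

We assume (iii). Theorem \ref{generic} shows that $s\geq2$. To see that $\partial\cS_0$ is Gevrey of order $s$, we study the response of the solid to a weak vorticity carried around it by a steady circulation.

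\subsection{Linearization}

Let $U:=f(\{1<|z|<2\})$. By (iii), the closed sets $\{d:|q^{(k)}(0)|\leq L^{k+1}(k!)^s\text{ for all }k\}$, $L=1,2,\dots$, cover $\cE_U$. By Baire's theorem one of them contains a ball. By \eqref{cheb} and homogeneity there is then $L$ such that
\begin{equation}\label{unif}
|q^{(k)}(0)|\leq(L\|d\|)^{k+1}(k!)^s\qquad\text{for all }d\in\cE_U\text{ and }k\geq0 .
\end{equation}

Take the data $(\epsilon\omega_0,\Pi_*)$, where $\Pi_*:=(0,0,0,1)$ and $\omega_0$ is in the unit ball of $C_0(U)$. Let $\mu$ be the measure associated with $\omega_0$. For $\epsilon=0$ we have $\Pi\equiv\Pi_*$ and $q\equiv0$ by Lemma \ref{impulse}. By \eqref{eqZ}, $Z$ is then the flow of the vector field
\[
\mathcal X:=\varrho^{-2}\rho\,\partial_\vartheta,\qquad\text{where }z=\varrho e^{i\vartheta}.
\]
Let $\dot q_k:=\partial_\epsilon q^{(k)}(0)|_{\epsilon=0}$. Differentiating \eqref{defP} and using Lemma \ref{impulse}, we get for $k\geq1$ and $a=1,2,3$
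\[
\int\mathcal X^k\tilde\chi_a\,d\mu=(\cM\dot q_k)_a-\mathcal B(\dot q_{k-1},\Pi_*)_a .
\]
By \eqref{unif} and the second inequality in \eqref{cheb}, the right hand side is at most $C^k(k!)^s$ in modulus. Taking the supremum over $\omega_0$, we obtain
\begin{equation}\label{L1}
\|\mathcal X^k\tilde\chi\|_{L^1(\{1<|z|<2\})}\leq C^k(k!)^s\qquad\text{for all }k\geq1 .
\end{equation}

\subsection{End of the proof}

Introduce the angle variable
\[
\sigma(\varrho,\vartheta):=\beta(\varrho)\int_0^\vartheta\frac{\varrho^2\,d\vartheta'}{\rho(\varrho e^{i\vartheta'})},
\]
where $\beta(\varrho)>0$ is chosen so that $\sigma(\varrho,2\pi)=2\pi$. Then $(\varrho,\sigma)$ are smooth coordinates on the closed annulus, and $\mathcal X=\beta(\varrho)\partial_\sigma$. Write $e^{i\vartheta}=\sum_ja_j(\varrho)e^{ij\sigma}$. The $a_j$ are bounded by $1$ and have a common Lipschitz constant $K_0\geq1$ on $[1,2]$.

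By \eqref{chi}, $\tilde\chi_1+i\tilde\chi_2=ic_0(\varrho-1/\varrho)e^{i\vartheta}$. So \eqref{L1} implies
\[
|j|^k\int_1^2(\varrho-1)|a_j(\varrho)|\,d\varrho\leq C^k(k!)^s .
\]
For $\varrho-1\leq|a_j(1)|/(2K_0)$ we have $|a_j(\varrho)|\geq|a_j(1)|/2$. The integral is thus at least $|a_j(1)|^3/(16K_0^2)$. Optimizing in $k$ gives $|a_j(1)|\leq Ce^{-\epsilon|j|^{1/s}}$ for some $\epsilon>0$.

Hence on the unit circle the diffeomorphism $\sigma\mapsto\vartheta$ is of class $\cG^s$, and so is its inverse. Since $\partial_\vartheta\sigma=2\pi\beta(1)|f'|^2$ there, $\log|f'|$ is of class $\cG^s$ on the circle.

Finally $\log f'$ is holomorphic in $\{|z|>1\}\cup\{\infty\}$. Its Fourier coefficients of positive index vanish, and those of negative index are twice those of $\log|f'|$. So $\log f'$, and therefore $f$, is of class $\cG^s$ on the circle. Thus $\vartheta\mapsto f(e^{i\vartheta})$ is a regular $\cG^s$ parametrization of $\partial\cS_0$. The proof of Theorem \ref{main} is complete.\qed

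\section{Proof of Theorem \ref{alone}}\label{SecA}

The unknowns $h$, $\theta$, $q$, $\Pi$ are now absent. So $W=Z$, and \eqref{sys} reduces to $\partial_tZ=i\rho(Z)\overline{I[Z]}$.

In the plane, $f$ is the identity, $D=\C$, and $I$ has no reflected term. Section \ref{SecU} applies, without the reflection step.

In a bounded domain, $D$ is the closed unit disk, $f:D\to\overline\Omega$ is a conformal map, and $I$ is given by the same formula. One change is needed in Section \ref{SecU}, because $z^*$ is singular at $0$. We reflect only the annulus $\{1/2\leq|z|\leq1\}$, so that $D^*=\{1\leq|z|\leq2\}$. For the labels $y$ with $|Z(t_0,y)|<1/2$, the reflected term of $I$ is the function $\bar z'/(z\bar z'-1)$ evaluated at $(Z(t,x),Z(t,y))$. This function is bounded, Lipschitz and admissible on $D\times\{|z'|\leq1/2\}$. By Lemma \ref{comp} it is a regular term, uniformly in $y$.

In both cases Section \ref{SecL} applies with $\eta=Z(\cdot,z_*)$ and with $O$ the conjugate of $(f'(Z)\partial_tZ)(\cdot,z_*)$.\qed

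\end{document}
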